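\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ired}{\twoheadrightarrow}
\newcommand{\iredi}{\twoheadleftarrow}
\newcommand{\pred}{\rightrightarrows}
\newcommand{\predi}{\leftleftarrows}
\newcommand{\mstep}{\mathrel{\rlap{$\;\,\circ$}{\longrightarrow}}}
\newcommand{\dev}[2]{#1\langle #2\rangle}

\title{Infinitary Confluence for Weakly Orthogonal Systems\\
       \large A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Endrullis,
Grabmayer, Hendriks, Klop and van Oostrom that weakly orthogonal term
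rewrite systems without collapsing rules are infinitary confluent.
The proof follows one root redex along a transfinite reduction until the
first step that overlaps it. It uses neither residuals nor
orthogonalization.

We also derive their triangle property for infinitary multi-steps from the
finite case by compactness, which replaces an analysis of clusters of redexes.
\end{abstract}

\section{Introduction}

Infinitary rewriting is confluent in orthogonal systems that have no
collapsing rules~\cite{KKSV95}. Weakly orthogonal systems allow rules to
overlap, as long as overlapping steps have the same result. Endrullis,
Grabmayer, Hendriks, Klop and van Oostrom showed that such systems can lose
uniqueness of infinite normal forms, but remain infinitary confluent if
collapsing rules are excluded~\cite[Theorem~6.13]{EGHKO14}.
Their proof of confluence has five stages: a compression lemma that keeps
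track of depths, an orthogonalization of pairs of parallel steps, a
projection by residuals with bounds on depths, a parallel moves lemma
obtained as a limit of such projections, and a final limit construction.

We prove the same theorem, for infinite terms, infinite right-hand sides and
reductions of any ordinal length, by a shorter argument. It rests on two
observations. First, a root step can be compared directly with a whole
transfinite reduction. Either the reduction never touches the pattern of the
root redex, or the first step that does so has the effect of contracting that
redex. Overlaps are thus resolved one at a time, and nothing has to be
orthogonalized. Second, the strip lemma only has to assert that a common
reduct exists. Its limit construction is then the same as the one for
confluence, and can be carried out once for both.

Section~\ref{sec:tools} contains three elementary lemmas on reductions.
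In Section~\ref{sec:confluence} we prove infinitary confluence; no earlier
result on infinitary rewriting is assumed up to that point.
Section~\ref{sec:multi}, which is independent of these two sections, gives a
short proof of the triangle and diamond properties for
multi-steps~\cite[Theorem~7.14, Corollary~7.15]{EGHKO14}.

The closest earlier work is~\cite{EGHKO14}, together with its conference
version~\cite{EGHKO10}; we know of no other proof of these theorems.
Our Lemma~\ref{lem:descent} is an abstract form of their final limit
construction. Lemma~\ref{lem:prefix} is the well-known core of the
compression lemma~\cite{KKSV95}; see~\cite{LRV14,CS25} for similar
formulations. Lemma~\ref{lem:parallel} is a form of the classical argument
with parallel steps~\cite{Ros73,Hue80}. Lifting relations below the root
is standard in coinductive accounts of infinitary rewriting~\cite{EHHPS18}.
Czajka has used coinduction to prove confluence results without descendants,
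for the $\lambda$-calculus~\cite{Cza14} and for nearly orthogonal
systems~\cite{Cza15}. The latter admit overlaps only at the root, and so do
not include the weakly orthogonal ones. The inside--out selection of redexes
in Lemma~\ref{lem:finite} comes from~\cite[Section~8.8.4]{Ter03}.

\section{Basic Definitions}\label{sec:prelims}

We fix the standard notions; see~\cite[Chapter~12]{Ter03} for background.
\emph{Terms} are finite or infinite trees built from variables and function
symbols of finite arity. We write $t|_p$ for the subterm of $t$ at position
$p$. The \emph{depth} of $p$ is its length $|p|$, and two positions are
\emph{parallel} if neither is a prefix of the other. Two terms \emph{agree
above depth $n$} if they have the same symbols at all positions of depth
$<n$. A sequence of terms tends to $t$ if, for every $n$, its members
eventually agree with $t$ above depth $n$.

An \emph{infinitary term rewriting system (iTRS)} is a set of rules
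$\ell\to r$, where $\ell$ is a finite term that is not a variable, and $r$ is
a possibly infinite term whose variables occur in $\ell$. The rule is
\emph{collapsing} if $r$ is a variable. A \emph{step} $s\to t$ at position
$p$, of depth $|p|$, replaces a subterm $s|_p=\ell\sigma$ by $r\sigma$.
We write $\to_\varepsilon$ for steps at the root, and $\to^*$ for finite
sequences of steps.

\begin{definition}
A \emph{reduction} of ordinal length $\alpha$ from $s_0$ to $s_\alpha$ is a
sequence of steps $(s_\beta\to s_{\beta+1})_{\beta<\alpha}$ that is
\emph{strongly convergent}: as $\beta$ approaches a limit ordinal
$\lambda\le\alpha$, the terms $s_\beta$ tend to $s_\lambda$ and the depths of
the steps tend to infinity. We write $s\ired t$, and call $t$ a
\emph{reduct} of $s$, if there is a reduction from $s$ to $t$.
An iTRS is \emph{infinitary confluent} if
${\iredi}\cdot{\ired}\subseteq{\ired}\cdot{\iredi}$, where the dot denotes
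composition of relations from left to right.
\end{definition}

Reductions can be concatenated. Moreover, directly from the definition:
\begin{itemize}
\item[(C)] Given reductions $t_0\ired t_1\ired t_2\ired\cdots$ such that the
  one from $t_n$ has only steps of depth $\ge n$, the limit of the $t_n$
  exists, and their concatenation is a reduction from $t_0$ to that limit.
\end{itemize}

An iTRS is \emph{left-linear} if no variable occurs twice in a left-hand
side. It is \emph{weakly orthogonal} if, in addition, the two components of
each critical pair are equal. We use the latter condition in the following form.
\begin{itemize}
\item[(WO)] If $\ell\to r$ is a rule, and $\ell\sigma\to t$ is a step at the
  position of a function symbol of $\ell$, then $t=r\sigma$.
\end{itemize}
Indeed, superimposing the two linear left-hand sides gives the source of a
critical peak, and the pair $\langle t,r\sigma\rangle$ is a substitution
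instance of the corresponding critical pair.

\begin{definition}
Let $P$ be a relation on terms and $n\in\mathbb N$. The \emph{lifting} $P_n$
relates $s$ to $t$ if they agree above depth $n$ and $s|_p\mathrel{P}t|_p$
for all positions $p$ of depth $n$.
\end{definition}

Thus $P_0=P$, and $P_1$ relates terms with the same root symbol whose
arguments are related by $P$. Lifting preserves inclusion, converse and
reflexivity, and satisfies
\[
  (P\cdot Q)_n=P_n\cdot Q_n , \qquad (P_1)_n=P_{n+1}.
\]

\section{Three Lemmas on Reductions}\label{sec:tools}

The lemmas of this section hold in every left-linear iTRS. The first says that
reductions in parallel subterms can be taken apart and put together.

\begin{lemma}\label{lem:split}
Let $\Pi$ be a set of pairwise parallel positions of $s$. The following are
equivalent:
\begin{enumerate}
\item[(i)] there is a reduction from $s$ to $t$ in which every step is at or
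  below a position in $\Pi$;
\item[(ii)] $t$ arises from $s$ by replacing each $s|_p$, $p\in\Pi$, by one of
  its reducts.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduction as in (i) changes no symbol outside the subterms $s|_p$, and its
steps at or below $p$ form a reduction from $s|_p$ to $t|_p$. Conversely,
given (ii), perform in round $n=0,1,2,\dots$ the reductions at the finitely
many $p\in\Pi$ of depth $n$, and apply (C).
\end{proof}

Taking for $\Pi$ the positions of depth $n$, we see that $s\ired_n t$ holds
if and only if there is a reduction from $s$ to $t$ with all steps of depth
$\ge n$. In particular $\ired_n$ is transitive. Taking for $\Pi$ the variable
positions of a term $r$ that is not itself a variable, we obtain
\begin{equation}\label{eq:subst}
  \sigma(x)\ired\tau(x)\text{ for all $x$ in $r$}
  \quad\Longrightarrow\quad r\sigma\ired_1 r\tau .
\end{equation}

The second lemma says that any finite part of a reduct is reached in finitely
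many steps.

\begin{lemma}[Finite Prefix]\label{lem:prefix}
If $s\ired t$, then for every $n$ there is a term $s'$ with
$s\to^* s'\ired_n t$.
\end{lemma}

\begin{proof}
We use induction on the length $\alpha$ of the reduction, for all $n$ at once.
The case $\alpha=0$ is trivial. If $\alpha$ is a limit, then all steps from
some $\beta<\alpha$ onwards have depth $\ge n$, and we apply the induction
hypothesis to the first $\beta$ steps.

Otherwise there is a last step $t'\to t$, say at position $p$ with rule
$\ell\to r$. Let $h$ exceed the depth of every position of $\ell$, and put
$m=|p|+h+n$. By the induction hypothesis, $s\to^* s''\ired_m t'$ for some $s''$.
The terms $s''$ and $t'$ agree above depth $m$, and $\ell$ is linear, so the
same rule applies to $s''$ at $p$; let $s''\to s'$ be that step.
A subterm at depth $m$ either is parallel to $p$ and stays in place, or lies
at depth $\ge n$ inside the value of a variable of $\ell$ and is copied or
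erased as a whole. Hence $t$ arises from $s'$ by replacing pairwise parallel
subterms at depth $\ge n$ by reducts, and $s'\ired_n t$ by
Lemma~\ref{lem:split}.
\end{proof}

The third lemma constructs a common reduct level by level.

\begin{lemma}[Descent]\label{lem:descent}
If a relation $P$ satisfies $P\subseteq{\ired}\cdot P_1\cdot{\iredi}$, then
$P\subseteq{\ired}\cdot{\iredi}$.
\end{lemma}

\begin{proof}
Lifting the hypothesis gives
$P_n\subseteq{\ired_n}\cdot P_{n+1}\cdot{\iredi_n}$ for every $n$.
So from $u_0\mathrel{P}t_0$ we obtain sequences with $u_n\ired_n u_{n+1}$,
$t_n\ired_n t_{n+1}$ and $u_n\mathrel{P_n}t_n$. By (C), $u_0$ reduces to
$\lim u_n$, and $t_0$ reduces to $\lim t_n$. These limits are equal, because
$u_n$ and $t_n$ agree above depth $n$.
\end{proof}

\section{Infinitary Confluence}\label{sec:confluence}

Throughout this section the iTRS is weakly orthogonal and has no collapsing
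rules. We begin by comparing a root step with an arbitrary reduction.

\begin{lemma}[Root Step]\label{lem:root}
Let $n\in\{0,1\}$. If $s\to_\varepsilon u$ and $s\ired_n t$, then there is a
term $v$ such that $u\ired_n v$, and $t=v$ or $t\to_\varepsilon v$.
\end{lemma}

\begin{proof}
Write $s=\ell\sigma$ and $u=r\sigma$, and take a reduction from $s$ to $t$
with all steps of depth $\ge n$. Follow it for as long as its steps are at or
below variable positions of $\ell$. By Lemma~\ref{lem:split} and linearity of
$\ell$, this leads to a term $\ell\tau$ with $\sigma(x)\ired\tau(x)$ for all
$x$ in $\ell$. As $r$ is not a variable, \eqref{eq:subst} gives
$u\ired_1 r\tau$.

If the reduction ends here, then $t=\ell\tau\to_\varepsilon r\tau$, and we
take $v=r\tau$. If not, its next step is at a function symbol of $\ell$, and
so leads to $r\tau$ by (WO). The remaining steps then give
$u\ired_1 r\tau\ired_n t$, and we take $v=t$.
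\end{proof}

A \emph{parallel step} $s\pred u$ performs one step at each of a set of
pairwise parallel positions; the set may be empty or infinite. Every step is
a parallel step. A parallel step is either a single root step or has no step
at the root, and in the latter case $s\pred_1 u$.

\begin{lemma}\label{lem:parallel}
If $s\pred u$ and $s\to^* t$, then there is a term $v$ with $u\ired v$ and
$t\pred v$.
\end{lemma}

\begin{proof}
It suffices to treat a single step $s\to t$, and we use induction on its
depth. If $s\pred u$ is a root step, Lemma~\ref{lem:root} with $n=0$ applies.
So assume that it is not.

If $s\to t$ takes place inside an argument of $s$, apply the induction
hypothesis to that argument, and let the other arguments of $v$ be those of $u$.

Otherwise $s=\ell\sigma$ and $t=r\sigma$ for a rule $\ell\to r$.
Suppose that one of the steps of $s\pred u$ is at a function symbol of $\ell$.
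By (WO) that step alone leads to $t$. The others are parallel to it, so
$t\pred u$, and we take $v=u$. If there is no such step, then $u=\ell\tau$
with $\sigma(x)\pred\tau(x)$ for all $x$ in $\ell$, and we take $v=r\tau$.
\end{proof}

\begin{lemma}[Strip]\label{lem:strip}
Let $n\in\{0,1\}$. If $s\to^* u$ and $s\ired_n t$, then there is a term $v$
with $u\ired_n v\iredi t$.
\end{lemma}

\begin{proof}
We first show that $P={\predi}\cdot{\ired}$ satisfies the hypothesis of
Lemma~\ref{lem:descent}. Let $a\predi b\ired c$. By Lemma~\ref{lem:prefix}
we have $b\to^* b'\ired_1 c$, and by Lemma~\ref{lem:parallel} we have
$a\ired a'\predi b'$, for some $b'$ and $a'$.
If $b'\pred a'$ is a root step, then $a'$ and $c$ have a common reduct by
Lemma~\ref{lem:root}; this suffices, since $P_1$ is reflexive.
Otherwise $a'\predi_1 b'\ired_1 c$, that is, $a'\mathrel{P_1}c$.
Hence Lemma~\ref{lem:descent} applies, and together with lifting it yields
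\begin{equation}\label{eq:strip}
  {\predi}\cdot{\ired}\;\subseteq\;{\ired}\cdot{\iredi}
  \qquad\text{and}\qquad
  {\predi_1}\cdot{\ired_1}\;\subseteq\;{\ired_1}\cdot{\iredi_1}.
\end{equation}
Now the lemma holds for a single step $s\to u$: by Lemma~\ref{lem:root} if it
is a root step, and by \eqref{eq:strip} if it is not. The general case follows
by induction on the length of $s\to^* u$.
\end{proof}

\begin{theorem}\label{thm:cr}
If a weakly orthogonal iTRS has no collapsing rule, then it is infinitary
confluent.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=large]
s \ar[r,"*"] \ar[dd,two heads]
  & s_1 \ar[r,two heads,"1"] \ar[d,dashed,"*"']
  & u \ar[d,dashed,two heads] \\
  & s_2 \ar[r,dashed,two heads,"1"] \ar[d,dashed,two heads,"1"']
  & u' \\
t \ar[r,dashed,two heads] & t' &
\end{tikzcd}
\caption{\textit{Moving a peak below the root.}}
\label{fig:cr}
\end{figure}

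\begin{proof}
We apply Lemma~\ref{lem:descent} to $P={\iredi}\cdot{\ired}$; see
Figure~\ref{fig:cr}. Let $u\iredi s\ired t$.
Lemma~\ref{lem:prefix} gives $s\to^* s_1\ired_1 u$, and
Lemma~\ref{lem:strip} with $n=0$ gives $s_1\ired t'\iredi t$.
Next, Lemma~\ref{lem:prefix} gives $s_1\to^* s_2\ired_1 t'$.
Lemma~\ref{lem:strip} with $n=1$, applied to $s_1\to^* s_2$ and
$s_1\ired_1 u$, gives $s_2\ired_1 u'\iredi u$.
Thus $u\ired u'\mathrel{P_1}t'\iredi t$, as required.
\end{proof}

By induction on the number of peaks, any two terms related by
$({\iredi}\cup{\ired})^*$ then have a common reduct, and are equal if both are
normal forms. These are the properties $\mathrm{CR}^\infty$ and
$\mathrm{UN}^\infty$ of~\cite{EGHKO14}.

The absence of collapsing rules was used only to obtain the case $n=1$ of
Lemma~\ref{lem:root}. A standard example~\cite{KKSV95} shows that it cannot be
dropped.

\begin{example}
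Take the rules $f(x)\to x$ and $g(x)\to x$, and the infinite term
$s=f(g(s))$. Then $s\to_\varepsilon g(s)$ and $s\ired_1 f^\omega$.
The term $f^\omega$ reduces only to itself, whereas steps below the root of
$g(s)$ preserve the root symbol $g$. So Lemma~\ref{lem:root} fails for $n=1$.
Confluence fails too, since $s$ also reduces to $g^\omega$, which reduces only
to itself.
\end{example}

\section{The Diamond and Triangle Properties for Multi-Steps}\label{sec:multi}

We keep the assumptions of Section~\ref{sec:confluence}. As in~\cite{EGHKO14},
we now also assume that there are finitely many rules.

\begin{definition}
A \emph{redex} in $s$ consists of a position $p$, its \emph{root}, and a rule
$\ell\to r$ that applies there. Its \emph{depth} is $|p|$, and its
\emph{pattern} is the set of positions $pq$ such that $\ell$ has a function
symbol at $q$. Two redexes \emph{overlap} if their patterns meet.
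A \emph{multi-redex} is a set of redexes in which no two distinct members
overlap.
\end{definition}

If two redexes overlap, then the root of the deeper one (of either, if the
depths are equal) lies in the pattern of the other.

A \emph{development} of a multi-redex $U$ is a reduction that contracts only
residuals of $U$; it is \emph{complete} if no residual remains. We write
$s\mstep t$ if some multi-redex in $s$ has a complete development ending in
$t$. Labelling the root of each member of $U$ with its rule turns
developments into those of an orthogonal, non-collapsing system. So the
following standard facts apply~\cite[Section~12.5, in particular
Proposition~12.5.9]{Ter03}. They are the only results that we quote, and they
are used in~\cite{EGHKO14} as well.
\begin{itemize}
\item[(D)] Every multi-redex $U$ in $s$ has a complete development, and all
  its complete developments end in the same term $\dev sU$. For
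  $V\subseteq U$, the residuals of $U$ in $\dev sV$ form a multi-redex whose
  complete development ends in $\dev sU$. In particular
  $\dev sV\mstep\dev sU$.
\end{itemize}

We look for one multi-redex $M$ such that every multi-step from $s$ can be
performed with a subset of $M$. For finitely many redexes, $M$ can be selected
from the inside out. Infinite terms need not have innermost redexes, but we
can still take a limit of finite selections.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $U\cup\{u\}$ and $U\cup\{v\}$ be multi-redexes in $s$, where
$u,v\notin U$ overlap. Then $\dev s{U\cup\{u\}}=\dev s{U\cup\{v\}}$.
\end{lemma}

\begin{proof}
Let $p$ be the upper of the roots of $u$ and $v$. By (D) we may develop in
three phases. First develop the members of $U$ with root below $p$. These
roots avoid the patterns of $u$ and $v$, whose union contains the path from
$p$ to each of its elements. So both patterns stay in place. Next contract
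$u$ or $v$; by (WO) the two results are equal. The other members of $U$ do not
have $p$ in their patterns, so these patterns lie outside the subterm at $p$
and have not been affected. Developing them is the same third phase in both
cases.
\end{proof}

\begin{lemma}\label{lem:finite}
Every finite set $W$ of redexes in $s$ contains a multi-redex $M$ with the
following property: for every multi-redex $U\subseteq W$ there is
$V\subseteq M$ with $\dev sU=\dev sV$.
\end{lemma}

\begin{proof}
Choose $v_1,v_2,\dots$ for as long as possible, taking for $v_i$ a deepest
member of $W$ that overlaps none of $v_1,\dots,v_{i-1}$. Let $M$ be the set of
chosen redexes. Then every member of $W$ overlaps some $v_i$.

We use induction on the size of $U\setminus M$. If this set is empty, take
$V=U$. Otherwise take the least $i$ such that $v_i$ overlaps some
$u\in U\setminus M$. All members of $U\setminus M$ were candidates when $v_i$
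was chosen, so none is deeper than $v_i$. Any of them that overlaps $v_i$
therefore has the root of $v_i$ in its pattern, and so $u$ is the only one.
Also $v_i\notin U$, and $v_i$ overlaps no other member of $M$. Thus replacing
$u$ by $v_i$ in $U$ gives a multi-redex with fewer members outside $M$, and
Lemma~\ref{lem:exchange} shows that the result is unchanged.
\end{proof}

Say that sets of redexes $U_i$ \emph{converge} to $U$ if each redex, for all
large $i$, belongs to $U_i$ exactly when it belongs to $U$. A term has
countably many redexes, so by a diagonal argument every sequence of sets of
its redexes has a convergent subsequence. A limit of multi-redexes is again a
multi-redex.

\begin{lemma}[Continuity]\label{lem:continuity}
If multi-redexes $U_i$ in $s$ converge to $U$, then $\dev s{U_i}$ tends to
$\dev sU$.
\end{lemma}

\begin{proof}
Let $h\ge1$ bound the depths of the positions in left-hand sides. There are
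finitely many redexes of each depth, so it suffices to show the following, for
all terms $s$: if multi-redexes $U$ and $V$ have the same members of depth
$<kh$, then $\dev sU$ and $\dev sV$ agree above depth $k$.

We use induction on $k$, and may assume that $k>0$ and that $s$ is not a
variable. If $U$ and $V$ contain a redex at the root, it is the same one; let
$\ell\to r$ be its rule. If not, put $\ell=r=f(x_1,\dots,x_j)$, where $f$ is
the root symbol of $s$. Write $s=\ell\sigma$. Developing inside the terms
$\sigma(x)$ first gives $\dev sU=r\sigma_U$ and $\dev sV=r\sigma_V$, where
$\sigma_U(x)$ and $\sigma_V(x)$ are the results of developing the parts of
$U$ and $V$ in $\sigma(x)$. The variables of $\ell$ have depth $\le h$, so by
the induction hypothesis these results agree above depth $k-1$. Since $r$ is
not a variable, the claim follows.
\end{proof}

\begin{theorem}[Triangle]\label{thm:triangle}
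Consider a weakly orthogonal iTRS with finitely many rules, none of them
collapsing. For every term $s$ there is a term $s^\bullet$ such that
$s\mstep s^\bullet$, and $t\mstep s^\bullet$ whenever $s\mstep t$.
\end{theorem}

\begin{proof}
Let $W_i$ be the finite set of redexes in $s$ of depth $<i$, and let
$M_i\subseteq W_i$ be given by Lemma~\ref{lem:finite}. Pass to a subsequence
along which the $M_i$ converge to a multi-redex $M$, and put
$s^\bullet=\dev sM$.

Let $t=\dev sU$, and choose $V_i\subseteq M_i$ with
$\dev s{U\cap W_i}=\dev s{V_i}$. Along a further subsequence the $V_i$
converge to some $V$, and $V\subseteq M$. The sets $U\cap W_i$ converge to
$U$, so Lemma~\ref{lem:continuity} gives $t=\dev sV$. Hence
$t\mstep s^\bullet$ by (D).
\end{proof}

\begin{corollary}[Diamond]
Under the same assumptions, if $s\mstep t_1$ and $s\mstep t_2$, then
$t_1\mstep s^\bullet$ and $t_2\mstep s^\bullet$.
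\end{corollary}

\section{Conclusions}

Infinitary confluence of non-collapsing weakly orthogonal systems follows from
a direct comparison of a root step with a reduction (Lemma~\ref{lem:root}),
the classical argument for parallel steps, and two applications of one limit
construction (Lemma~\ref{lem:descent}). The triangle property follows from the
finite inside--out selection by compactness.

These proofs do not yield the depth bounds of the refined compression and
parallel moves lemmas of~\cite{EGHKO14}, which neither theorem needs. Nor do
they yield the effective orthogonalization algorithm given there, since our
choice of $s^\bullet$ is not effective. They also do not address the question,
raised in that paper, whether $\mathrm{UN}^\infty$ holds when a single
collapsing rule is allowed.

\end{document}
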